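\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{Bounding the Escape Time of a Linear Dynamical System\\ by the Length of a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Costa, Lefaucheux, Neumann, Ouaknine and Worrell proved that if all orbits of a
rational matrix leave a compact semialgebraic set, then they do so within
$2^{(d\tau)^{n^{O(1)}}}$ steps, where $n$, $d$ and $\tau$ bound the dimension, the
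degrees and the bitsizes. We give a short proof of this theorem. Once the rotational
part of the matrix is factored out, an orbit can travel only a bounded total distance
while it stays in the set, yet it has to keep moving in order to stay. The argument
treats all eigenvalues alike, whatever their modulus or multiplicity.
\end{abstract}

\section{Introduction}

Let $A\in\Q^{n\times n}$. A set $K\subseteq\R^n$ is an \emph{escape set} for $A$ if it
contains no entire orbit $x,Ax,A^2x,\dots$. The \emph{escape time} of $(A,K)$ is the
least $T$ such that $K$ contains no orbit segment $x,Ax,\dots,A^Tx$. In other words, it
is the worst-case running time of the loop
``\textbf{while} $x\in K$ \textbf{do} $x:=Ax$''. For compact semialgebraic $K$, being
an escape set is a decidable property~\cite{NOW20}, whose complexity was determined
in~\cite{DLNOW21}.

This paper concerns the size of the escape time. Following~\cite{DLNOW22}, a subset of
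$\R^n$ has \emph{complexity at most} $(n,d,\tau)$ if it is a boolean combination of any
number of sets $\{f\le0\}$ and $\{f=0\}$, where each $f$ is an integer polynomial of
total degree at most $d$ with coefficients of bitsize at most $\tau$. We give a new
proof of the main theorem of that paper.

\begin{theorem}[D'Costa, Lefaucheux, Neumann, Ouaknine, Worrell~\cite{DLNOW22}]
\label{thm:main}
Let $K\subseteq\R^n$ be a compact set of complexity at most $(n,d,\tau)$, and let
$A\in\Q^{n\times n}$ have entries of bitsize at most $\tau$. If $K$ is an escape set
for $A$, then the escape time of $(A,K)$ is at most $2^{(d\tau)^{n^{O(1)}}}$.
\end{theorem}

All implied constants are absolute. So that the exponent can absorb constants, the
bound is read with $n,d,\tau\ge2$. No instance is excluded by this, as one can increase
$d$ and $\tau$ and add a zero coordinate.

\medskip\noindent\textbf{Proof Overview.}
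Write $A=UB=BU$, where $U$ is an isometry for a suitable norm and $B$ has non-negative
real eigenvalues. Suppose that $x,Ax,\dots,A^Tx$ lie in $K$. We estimate the length of
the path $x,Bx,\dots,B^Tx$ in two ways, in terms of two doubly exponential numbers $M$
and $N$.

On the one hand, the path has to keep moving. Were it to stand almost still for $N$
steps, the $A$-orbit would follow a $U$-orbit for long enough to be carried out of $K$.
Thus any $N$ consecutive steps have total length at least $1/(2M)$
(Lemma~\ref{lem:move}). On the other hand, the path stays in the ball of radius $M$,
and each of its coordinates changes direction fewer than $n$ times. Its length is
therefore at most $4n^3M$, however large $T$ is (Lemma~\ref{lem:length}). Comparing the
two estimates gives $T<9n^3M^2N$.

\medskip\noindent\textbf{Main Contributions.}
The only earlier proof of Theorem~\ref{thm:main} that we know of is the one
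in~\cite{DLNOW22}, whose details fill seven appendices. It transforms the instance to
real Jordan form and cuts $K$ into three regions, according to the distance from the
subspace on which $A$ rotates. It then analyses shrinking, polynomially growing and
exponentially growing Jordan blocks separately, and counts how often an orbit passes
between regions.

Our contribution is the comparison of lengths, which replaces all of these steps. No
rate of growth or decay is estimated, so eigenvalues need not be separated from the
unit circle. All that we need to know about $K$ is contained in the number $M$, which
comes from a single quantifier elimination; separate bounds on radii, on minima of
polynomials and on distances between sets are not required. We rely on three published
results, stated in Section~\ref{sec:tools}. Each is also used in~\cite{DLNOW22}, and
none concerns dynamics.

Several ingredients are borrowed. From~\cite{DLNOW22} we keep the plan for handling
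rotations: describe the orbit closure by Masser's theorem, show by real algebraic
geometry that it protrudes from $K$ by a definite amount, and bound the time needed to
get there by Baker's theorem. A norm adapted to $A$ is also used there. The
factorisation $A=UB$ is classical. Karimov~\cite{Karimov} made it a general method for
deciding properties of linear dynamical systems; see also~\cite{AKOW}. The count of sign
changes in Lemma~\ref{lem:length} is a discrete form of the bound on real zeros of
exponential polynomials~\cite[Part~V, Problem~75]{PS}, which serves in~\cite{DLNOW22}
to count passages between regions and in~\cite{FGGL} to decide whether a linear loop
has constant running time. Finally, Lemma~\ref{lem:kron} is proved by the averaging
method of Bohr and Jessen~\cite{BJ}, made quantitative in~\cite{Turan,GM}. Applying it
directly at integer times avoids the reductions to independent eigenvalues and to
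continuous time that are made in~\cite{DLNOW22}.

\section{Mathematical Tools}\label{sec:tools}

From real algebraic geometry we need only a special case of singly exponential
quantifier elimination. The bound does not depend on the number of atoms.

\begin{theorem}[{\cite[Theorem 14.16]{BPR}}]\label{thm:qe}
Consider a prenex formula over $\R$ with one free variable and three blocks of at most
$v$ quantified variables each. Suppose that its atoms are sign conditions on integer
polynomials of degree at most $\delta$, where $\delta\ge2$, with coefficients of
bitsize at most $\sigma$. Then it is equivalent to a boolean combination of sign
conditions on univariate integer polynomials with coefficients of bitsize at most
$\sigma\delta^{O(v^3)}$.
\end{theorem}

Let $\T\subseteq\C$ be the unit circle, and let $|\cdot|$ denote the maximum norm of a
complex vector. Elements of $\T^m$ are multiplied coordinatewise. For $z\in\T^m$ and
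$k\in\Z^m$ we write $z^k=z_1^{k_1}\cdots z_m^{k_m}$. In the next two theorems, the
coordinates of $u\in\T^m$ lie in a number field of degree at most $\Delta$ and have
absolute logarithmic Weil height $h(u_j)\le H$, where $H\ge2$.

\begin{theorem}[Masser~\cite{Masser}]\label{thm:masser}
The group $\{k\in\Z^m\mid u^k=1\}$ is generated by vectors $k$ with
$|k|\le(m\Delta H)^{O(m)}$.
\end{theorem}

Masser's explicit bound is $\omega(mH/\eta)^{m-1}$; see also
\cite[Proposition~3.6]{BGT}. Here $\omega\le2\Delta^2$ is the number of roots of unity
in the field, and $\eta$ is the least positive height in the field, so that
$1/\eta=O(\Delta^2)$ by~\cite{Dob}.

\begin{theorem}[Baker and W\"ustholz~\cite{BW}]\label{thm:baker}
If $k\in\Z^m$ and $u^k\ne1$, then $|u^k-1|\ge(2|k|)^{-(m\Delta H)^{O(m)}}$.
\end{theorem}

To read this off from~\cite{BW}, take principal logarithms and write
$\Lambda=\log(u^k)=k_0\log(-1)+\sum_jk_j\log u_j$, where $k_0$ is an integer with
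$|k_0|\le m|k|+1$. Then $|u^k-1|\ge2|\Lambda|/\pi$, and with $r=m+1$ the main theorem
of~\cite{BW} gives
\[
 \log|\Lambda|\ge-18\,(r+1)!\,r^{r+1}(32\Delta)^{r+2}\log(2r\Delta)\,
 \max(H,\pi)^r\log(3r|k|).
\]

\section{Preliminaries}

Fix $A$ and a non-empty escape set $K$ as in Theorem~\ref{thm:main}, and regard $K$ as
a subset of $\C^n$. Call a quantity \emph{moderate} if it is at most
$(d\tau)^{n^{O(1)}}$. A sum or product of $n^{O(1)}$ moderate quantities is moderate.
We must show that the logarithm of the escape time is moderate.

\subsection{Decomposing $A$}

Let $\lambda_1\prec\dots\prec\lambda_m$ be the distinct eigenvalues of $A$, in the
lexicographic order of $\C=\R^2$. Let $P_1,\dots,P_m$ be the projections given by the
decomposition $\C^n=\bigoplus_j\ker(A-\lambda_jI)^n$. Put $u_j=\lambda_j/|\lambda_j|$,
or $u_j=1$ if $\lambda_j=0$. For $z\in\T^m$ and $x\in\C^n$ define
\[
 D(z)=\sum_{j=1}^m z_jP_j,\qquad B=D(\bar u)A,\qquad \norm{x}=\max_j|P_jx|.
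\]
The eigenvalues of $B$ are the numbers $|\lambda_j|\ge0$, and $D(u)$ is the matrix $U$
of the overview. The matrices $D(z)$ commute with $A$ and satisfy $D(z)D(w)=D(zw)$ and
$P_jD(z)=z_jP_j$. Hence, for $t\in\N$ and $z,w\in\T^m$,
\begin{equation}\label{eq:basic}
 A^t=D(u^t)B^t,\qquad \norm{D(z)x}=\norm{x},\qquad
 \norm{D(z)x-D(w)x}\le|z-w|\,\norm{x}.
\end{equation}
Distances in $\C^n$ are measured in the norm $\norm{\cdot}$. Finally, let
\[
 L=\{k\in\Z^m\mid u^k=1\},\qquad
 G=\{z\in\T^m\mid z^k=1\text{ for all }k\in L\}.
\]
The set $G$ is compact and contains every power $u^t$.

\subsection{Bounding the heights}

\begin{lemma}\label{lem:gamma}
There is a moderate positive integer $\Gamma$ such that $L$ is generated by vectors $k$
with $|k|\le\Gamma$, and $|u^k-1|\ge(2|k|)^{-\Gamma}$ for all $k\in\Z^m\setminus L$.
\end{lemma}

\begin{proof}
Let $q\le2^{n^2\tau}$ be a common denominator of the entries of $A$. Then $q\lambda_j$
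is an algebraic integer. The conjugates of $\lambda_j$ are eigenvalues of $A$, so they
have modulus at most $n2^\tau$. Hence $h(\lambda_j)\le\log(qn2^\tau)\le2n^2\tau$. For
$\lambda_j\neq0$ we have $u_j^2=\lambda_j/\bar\lambda_j$. Thus
$h(u_j)\le h(\lambda_j)$, and $u_j$ has degree at most two over the splitting field of
the characteristic polynomial of $A$. Now apply Theorems~\ref{thm:masser}
and~\ref{thm:baker} with $H=2n^2\tau$ and $\Delta=2^nn!$.
\end{proof}

\section{Kronecker's theorem with a time bound}

The powers of $u$ approach every point of $G$ within a time that is polynomial in the
reciprocal of the accuracy.

\begin{lemma}\label{lem:kron}
Let $Q$ be a positive integer, $p=64n^2Q^4$ and $N=4(2p+1)^{n+\Gamma}$. For every
$z\in G$ there is $t\in\{1,\dots,N\}$ with $|u^t-z|\le1/Q$.
\end{lemma}

\begin{proof}
For $w\in\T^m$ let
\[
 F(w)=\prod_{j=1}^m\Bigl(1-\frac{|w_j-1|^2}{4}\Bigr)^{p}
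     =\prod_{j=1}^m\Bigl(\frac{w_j^{-1}+2+w_j}{4}\Bigr)^{p}
     =\sum_{|k|\le p}c_kw^k .
\]
The coefficients $c_k=\prod_j4^{-p}\binom{2p}{p+k_j}$ are positive and sum to $1$. The
largest is $c_0$, so $c_0\ge\gamma:=(2p+1)^{-n}$. Consider the average
\[
 \frac1N\sum_{t=1}^NF(u^t\bar z)
 =\sum_{|k|\le p}c_k\Bigl[\frac{\bar z^{\,k}}{N}\sum_{t=1}^N(u^k)^t\Bigr].
\]
If $k\in L$, the bracket equals $1$, because $z\in G$. If $k\notin L$, we sum the
geometric series and use Lemma~\ref{lem:gamma}: the bracket has modulus at most
$2(2p)^\Gamma/N\le\gamma/2$. The average is therefore at least
$c_0-\gamma/2\ge\gamma/2$, and so some $t\in\{1,\dots,N\}$ satisfies
\[
 \exp\bigl(-p\,|u^t-z|^2/4\bigr)\ge F(u^t\bar z)\ge\gamma/2\ge(4p+2)^{-n}
 \ge\exp(-2n\sqrt p).
\]
It follows that $|u^t-z|^2\le8n/\sqrt p=1/Q^2$.
\end{proof}

\section{The rotational part}

Every point of $K$ is either moved by $B$ or can be rotated out of $K$. The next lemma
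makes this alternative uniform.

\begin{lemma}\label{lem:M}
There is a positive integer $M$, with $\log M$ moderate, such that every $x\in K$
satisfies $\norm{x}\le M$ and at least one of the following:
\begin{enumerate}
\item[(a)] $\norm{Bx-x}\ge1/M$;
\item[(b)] $\dist(D(z)x,K)\ge1/M$ for some $z\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a real number $M>0$ \emph{admissible} if every $x\in K$ satisfies $\norm{x}\le M$
and (a) or (b). The function
\[
 g(x)=\max\Bigl\{\norm{Bx-x},\ \max_{z\in G}\dist(D(z)x,K)\Bigr\}
\]
is continuous. If $g(x)=0$, then $Bx=x$ and $D(z)x\in K$ for all $z\in G$. In that case
$A^tx=D(u^t)x\in K$ for all $t$, which is impossible for an escape set. So $g$ has a
positive minimum on the compact set $K$, and all sufficiently large $M$ are admissible.

To see how large, we express admissibility by a formula. The tuple
$(\lambda,P,u)=(\lambda_j,P_j,u_j)_{j\le m}$ is the only solution of the following
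quantifier-free system $\Theta$, in which $j$ runs from $1$ to $m$:
\begin{gather*}
 \lambda_1\prec\dots\prec\lambda_m,\qquad P_j\ne0,\qquad (A-\lambda_jI)^nP_j=0,
 \qquad P_1+\dots+P_m=I,\\
 |u_j|^2=1,\qquad \bar u_j\lambda_j\in\R_{\ge0},\qquad \lambda_j=0\rightarrow u_j=1.
\end{gather*}
Indeed, the first three conditions force $\lambda_j$ to be the $j$th eigenvalue and
$P_j$ to map into its generalised eigenspace. The fourth then determines $P_j$, and the
second line determines $u_j$. Hence $M>0$ is admissible if and only if
\begin{multline*}
 \forall(\lambda,P,u,x)\ \exists z\ \forall y.\quad
 (\Theta\wedge x\in K\wedge y\in K)\rightarrow\\
 \Bigl(\norm{x}\le M\ \wedge\ z\in G\ \wedge\
 \bigl(M\norm{Bx-x}\ge1\ \vee\ M\norm{D(z)x-y}\ge1\bigr)\Bigr).
\end{multline*}
Here $B$, $D(z)$ and $\norm{\cdot}$ stand for their definitions in terms of the
variables $P$, $u$ and $z$. Split the complex variables into real and imaginary parts,
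which gives $O(n^3)$ real variables. After squaring, each comparison of a norm is a
boolean combination of polynomial inequalities.

Membership in $K$ is expressed with degree $d$ and bitsize $\tau$. By
Lemma~\ref{lem:gamma}, membership in $G$ is expressed by the equations $|z_j|^2=1$ and
$z^k=1$ for those $k\in L$ with $|k|\le\Gamma$. Writing $\bar z_j$ for $z_j^{-1}$, these
have degree and bitsize $O(n\Gamma)$. All other atoms have degree $O(n)$ and, once the
denominators of $A$ are cleared, bitsize $\tau n^{O(1)}$.

By Theorem~\ref{thm:qe}, admissibility of $M>0$ thus depends only on the signs at $M$
of finitely many non-zero integer polynomials whose coefficients are at most $2^b$ in
absolute value, for a moderate integer $b$. By Cauchy's root bound these signs are
constant on $[2^{b+1},\infty)$. As all large numbers are admissible, so is $M=2^{b+1}$.
\end{proof}

Fix this $M$, and let $N$ be given by Lemma~\ref{lem:kron} for $Q=2M^2$. Then
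$\log N=O((n+\Gamma)\log(nM))$ is moderate.

\begin{lemma}\label{lem:move}
If $x,Ax,\dots,A^Nx\in K$, then
$\displaystyle\sum_{t=0}^{N-1}\norm{B^{t+1}x-B^tx}\ge\frac1{2M}$.
\end{lemma}

\begin{proof}
In case (a) of Lemma~\ref{lem:M} the first term suffices. In case (b), take $z\in G$
with $\dist(D(z)x,K)\ge1/M$, and then $t\le N$ with $|u^t-z|\le1/(2M^2)$. Since
$A^tx\in K$, we obtain from~\eqref{eq:basic}
\[
 \norm{B^tx-x}=\norm{A^tx-D(u^t)x}
 \ge\norm{A^tx-D(z)x}-|u^t-z|\,\norm{x}\ge\frac1M-\frac1{2M}.
\]
The claim follows by the triangle inequality.
\end{proof}

\section{The scaling part}

A bounded orbit segment of $B$ has bounded length, regardless of its number of steps.

\begin{lemma}\label{lem:length}
If $\norm{B^tx}\le M$ for $0\le t\le T$, then
$\displaystyle\sum_{t=0}^{T-1}\norm{B^{t+1}x-B^tx}\le4n^3M$.
\end{lemma}

\begin{proof}
An \emph{alternation} of a real sequence $a=(a_t)_{t\in\N}$ is a subsequence of
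non-zero terms with alternating signs. Let $S$ be the shift, $(Sa)_t=a_{t+1}$. If $a$
has an alternation with $\ell+1$ terms and $r\ge0$, then $(S-r)a$ has one with $\ell$
terms. Indeed, on the way from a negative term to a positive one there is a step with
$a_t\le0<a_{t+1}$, and there $a_{t+1}-ra_t>0$. Symmetrically, on the way from a
positive term to a negative one there is a step with $a_{t+1}-ra_t<0$.

Let $f(y)$ be the real or imaginary part of a coordinate of some $P_jy$, and put
$a_t=f(B^{t+1}x)-f(B^tx)$. The characteristic polynomial of $B$ is
$(X-r_1)\cdots(X-r_n)$ with all $r_i\ge0$. As $f$ is $\R$-linear, the Cayley--Hamilton
theorem gives $(S-r_1)\cdots(S-r_n)a=0$. So $a$ has no alternation with $n+1$ terms.
Hence $f(x),f(Bx),\dots,f(B^Tx)$ consists of at most $n$ monotone runs. Each run lies
in $[-M,M]$, and therefore $\sum_{t<T}|a_t|\le2nM$.

There are at most $2n^2$ choices of $f$, and $\norm{y}\le\sum_f|f(y)|$ for all $y$.
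Summing over $f$ proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $T=9n^3M^2N$ and suppose that $x,Ax,\dots,A^Tx\in K$. By~\eqref{eq:basic} we have
$\norm{B^tx}=\norm{A^tx}\le M$ for $t\le T$. By Lemma~\ref{lem:length}, the path
$x,Bx,\dots,B^Tx$ has length at most $4n^3M$.

Cut this path into $9n^3M^2$ pieces of $N$ steps each. The isometry $D(u^s)$ maps the
piece $B^sx,\dots,B^{s+N}x$ to $y,By,\dots,B^Ny$, where $y=A^sx$. By
Lemma~\ref{lem:move} applied to $y$, each piece has length at least $1/(2M)$. The whole
path thus has length at least $\frac92n^3M$, a contradiction.

The escape time is therefore at most $9n^3M^2N$. Since $\log M$ and $\log N$ are
moderate, this is at most $2^{(d\tau)^{n^{O(1)}}}$. \qed

\section{The need for Diophantine approximation}

Doubly exponential lower bounds on the escape time are given in~\cite{DLNOW22}. A
variant of the rotation used there explains why the deepest of our tools,
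Theorem~\ref{thm:baker}, has survived the simplification: Theorem~\ref{thm:main} itself
implies an estimate of that kind.

\begin{example}
Identify $\R^2$ with $\C$ and let $A$ be multiplication by $\zeta=(3+4i)/5$, which is
not a root of unity. For an integer $\ell\ge2$, the arc
$K=\{w\in\T\mid|w-1|\ge1/\ell\}$ is a compact escape set of complexity at most
$(2,2,O(\log\ell))$. Put $\varepsilon=|\zeta^\ell-1|$.

The points $1,\zeta,\dots,\zeta^{\ell-1}$ miss an open arc of length $2\pi/\ell$, so
some $w\in\T$ satisfies $|\zeta^jw-1|\ge2/\ell$ for $0\le j<\ell$. If
$t=a\ell+j\le1/\varepsilon$ with $a\in\N$ and $0\le j<\ell$, then
$|\zeta^tw-\zeta^jw|\le a\varepsilon\le1/\ell$, and so $\zeta^tw\in K$. The escape time
thus exceeds $1/\varepsilon$, and Theorem~\ref{thm:main} yields
\[
 |\zeta^\ell-1|\ge2^{-(\log\ell)^{O(1)}}\qquad(\ell\to\infty).
\]
Every proof of Theorem~\ref{thm:main} therefore establishes a lower bound for a linear
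form in two logarithms that is far stronger than Liouville's estimate
$|\zeta^\ell-1|\ge5^{-\ell/2}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AKOW} S.~Almagor, E.~Kelmendi, J.~Ouaknine and J.~Worrell.
Invariants for continuous linear dynamical systems. In \emph{ICALP 2020}.
arXiv:2004.11661.

\bibitem{BW} A.~Baker and G.~W\"ustholz. Logarithmic forms and group varieties.
\emph{J. reine angew. Math.} 442 (1993), 19--62.

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy.
\emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.

\bibitem{BGT} Yu.~Bilu, S.~Gun and E.~Tron.
Effective multiplicative independence of 3 singular moduli. arXiv:2207.05183.

\bibitem{BJ} H.~Bohr and B.~Jessen. One more proof of Kronecker's theorem.
\emph{J. London Math. Soc.} 7 (1932), 274--275.

\bibitem{DLNOW21} J.~D'Costa, E.~Lefaucheux, E.~Neumann, J.~Ouaknine and J.~Worrell.
On the complexity of the escape problem for linear dynamical systems over compact
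semialgebraic sets. In \emph{MFCS 2021}. arXiv:2107.02060.

\bibitem{DLNOW22} J.~D'Costa, E.~Lefaucheux, E.~Neumann, J.~Ouaknine and J.~Worrell.
Bounding the escape time of a linear dynamical system over a compact semialgebraic set.
In \emph{MFCS 2022}, LIPIcs 241, 39:1--39:14. Full version: arXiv:2207.01550.

\bibitem{Dob} E.~Dobrowolski. On a question of Lehmer and the number of irreducible
factors of a polynomial. \emph{Acta Arith.} 34 (1979), 391--401.

\bibitem{FGGL} F.~Frohn, J.~Giesl, P.~Giesl and N.~Lommen.
On deciding constant runtime of linear loops. arXiv:2601.08492.

\bibitem{GM} S.~M.~Gonek and H.~L.~Montgomery. Kronecker's approximation theorem.
\emph{Indag. Math.} 27 (2016), 506--523.

\bibitem{Karimov} T.~Karimov. Verification of linear dynamical systems via o-minimality
of the real numbers. In \emph{ICALP 2025}, LIPIcs 334. arXiv:2410.13053.

\bibitem{Masser} D.~W.~Masser. Linear relations on algebraic groups. In
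\emph{New Advances in Transcendence Theory}, Cambridge University Press, 1988, 248--262.

\bibitem{NOW20} E.~Neumann, J.~Ouaknine and J.~Worrell. On ranking function synthesis
and termination for polynomial programs. In \emph{CONCUR 2020}.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}. \emph{Problems and Theorems in Analysis II}.
Springer, 1998.

\bibitem{Turan} P.~Tur\'an. A theorem on diophantine approximation with application to
Riemann zeta-function. \emph{Acta Sci. Math. (Szeged)} 21 (1960), 311--318.

\end{thebibliography}
\end{document}
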